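\documentclass[reqno,a4paper,12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amssymb,mathrsfs,booktabs,parskip}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate,1]{label={\roman*)}}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\renewcommand{\O}{\mathcal{O}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\Fam}{\mathcal{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Srpnsk}{\mathbb{S}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Sats}{\mathscr{S}}
\newcommand{\Cvar}{\mathscr{C}}
\newcommand{\Frm}{\mathbf{Frm}}
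\newcommand{\Quant}{\mathbf{Quant}_\top}
\newcommand{\OPAI}{\mathrm{OPAI}}
\newcommand{\qOPAI}{\overline{\mathrm{OPAI}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\m}{\mathfrak{m}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Idl}{Idl}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\ord}{ord}

\title{Local ideals and the spectrum of a localic semiring}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{06D22, 06F07, 54B35, 54H13, 46J20, 03F65}
\keywords{spectra, frame, quantale, closed prime ideal, spectral synthesis, double powerlocale}

\begin{document}

\begin{abstract}
The spectrum of a localic semiring classifies its closed prime ideals. Manuell proved that the quantic spectrum exists, and is the quantale of overt weakly closed ideals, when the semiring is overt and its saturated opens form a dualisable suplattice. This covers the classical spectra, but excludes the Wiener algebra and the ring of smooth functions on the circle.

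We construct the spectrum under a strictly weaker hypothesis, which only asks for dualisability fibre by fibre over a locale built from the ideals. The spectrum is then a quantale of `local ideals'. A change of representing object is unavoidable: for spatial semirings, we show that Manuell's hypothesis is equivalent to his conclusion. These results are constructive.

We compute the spectra of the rings above and determine exactly when the ring of $C^k$ functions on a closed manifold has a quantic spectrum. We also answer Manuell's question on radical ideals in the negative and prove his conjecture on the double powerlocale.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

The Zariski, Stone, Gelfand and Hofmann--Lawson spectra can each be read as a space of closed prime ideals in a suitably topologised semiring. Manuell \cite{Manuell,Thesis} turned this observation into a definition. To a localic semiring $R$ he attaches a functor of open prime anti-ideals. An object representing it on frames gives the \emph{localic spectrum} of $R$, and an object representing it on two-sided quantales is the finer \emph{quantic spectrum}. Neither is guaranteed to exist.

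The main theorem of \cite{Manuell} concerns overt semirings which are \emph{approximable}, meaning that their saturated opens form a dualisable suplattice. It says that their quantic spectrum is the quantale $\Idl(R)$ of overt weakly closed ideals. The same paper shows that local compactness of the frame of saturated opens suffices for the localic spectrum to exist. We know of no more general results.

Roughly speaking, approximability asks that the elements close to $f$ have a common multiple close to $f$. Continuous functions have this property, but differentiable functions do not. If $f$ has a simple zero, then a common multiple of its perturbations vanishes on an interval around that zero, and so is far from $f$ in the $C^1$ norm. However, this obstruction disappears if we look at jets at one point at a time.

Our starting point is that an anti-ideal itself chooses the point at which to look. Any homomorphism $\O X \to \Idl(R)$ makes every anti-ideal lie over $X$, and forces it to vanish on a certain family of ideals indexed by $X$. We call $R$ \emph{locally approximable} if, for some such $X$, it is approximable modulo this family. Our main result (Theorem~\ref{thm:main}) is that such a semiring has a quantic spectrum, given by an explicit quantale of \emph{local ideals}. A still weaker condition yields the localic spectrum. Manuell's theorem is the case where $X$ is a point.

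The canonical map from $\Idl(R)$ to the spectrum now need not be injective or surjective. None of the rings in the following table is approximable. Here $\T$ is the circle, $\Srpnsk$ is Sierpi\'nski space, $X$ is a closed manifold of dimension at least two, and $1 \le k < \infty$.

\begin{center}
\begin{tabular}{lll}
\toprule
\textbf{Ring} & \textbf{Quantic spectrum} & \textbf{Localic spectrum} \\
\midrule
Wiener algebra & $\O\T$ & $\T$ \\
$C^k(\T)$ & U.s.c.\ functions $\T \to \{0,\dots,k+1\}$ & $\T$ \\
$C^\infty(\T)$ & U.s.c.\ functions $\T \to \mathbb{N}\cup\{\infty\}$ & $\T\times\Srpnsk$ \\
$C^k(X)$ & Does not exist & $X$ \\
\bottomrule
\end{tabular}
\end{center}

The middle two rows bear out the suggestion in \cite{Thesis} that the quantic spectrum could carry interesting information for rings of smooth functions. Studying ideals point by point is of course an old idea. It underlies the work of Shilov on regular Banach algebras \cite{GRS} and of Whitney on differentiable functions \cite{Whitney}, as well as sheaf representations of rings over frames of ideals \cite{BorceuxVdB}.

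As in \cite{Manuell}, we assume overtness, which is automatic classically. We do not claim that local approximability is necessary for the bare existence of a quantic spectrum in general, though we prove this for rings of $C^k$ functions.

\subsection*{Outline}

Once the definitions have been recalled, we study ideals which vary over a base locale. We then determine exactly when the ideals containing a given one classify, stably under change of base, the anti-ideals which vanish on it. This also gives a converse to Manuell's theorem.

Next we let the base be supplied by the semiring itself and deduce the main theorem. The last section contains the computations in the table. It ends by settling two problems from \cite{Manuell}: the localic spectrum can differ from the frame of radical ideals even when the saturated opens form a locally compact frame, and the open prime anti-ideals of a double powerlocale $\PP X$ correspond to the opens of $X$.

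\section{Background}

Sections 1--4 and Theorem~\ref{thm:powerlocale} are valid in any elementary topos with a natural numbers object. The remaining examples use classical logic and choice. Semirings and quantales are commutative and unital.

\subsection{Suplattices, quantales and frames}

We refer to \cite{JoyalTierney,Rosenthal} for the following facts. We write $\otimes$ and $\hom$ for the tensor product and internal hom of suplattices and $\Omega$ for the frame of truth values. Elements $w \in K\otimes K'$ correspond bijectively to the downsets of $K\times K'$ which are closed under joins in each variable, via $w \mapsto \{(b,a) \mid b\otimes a \le w\}$.

A \emph{quantale} is a monoid in suplattices. It is \emph{two-sided} if its unit is its top element. Two-sided quantales form a category $\Quant$, in which $\otimes$ is the coproduct, and the frames are those with idempotent multiplication. The left adjoint to the inclusion $\Frm \hookrightarrow \Quant$ is the \emph{localic reflection}.

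We identify a quotient of a quantale with the set of largest elements of its congruence classes. The subsets which arise are those closed under meets and under the residuals $w \to (-)$. The quotient by relations $p_i = q_i$ consists of the $t$ such that $p_i w \le t \iff q_i w \le t$ for all $i$ and $w$. The localic reflection consists of the \emph{radical} elements, those $t$ for which $w^2 \le t$ implies $w \le t$.

For a frame $L$, an \emph{$L$-algebra} is a two-sided quantale $Q$ with a homomorphism $L \to Q$. It is an \emph{$L$-frame} if $Q$ is a frame. Pushouts under $L$ are written $\otimes_L$.

\subsection{The spectrum}

Let $R$ be a semiring object in locales. Its constants and operations give frame maps $\epsilon_0,\epsilon_1\colon \O R \to \Omega$ and $\mu_+,\mu_\times\colon \O R \to \O R\otimes\O R$. We write $\iota_1,\iota_2$ for the coproduct injections.

\begin{definition}[\cite{Manuell}]
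For a two-sided quantale $Q$, let $\qOPAI_R(Q)$ be the set of $u \in Q\otimes\O R$ such that
\[
(Q\otimes\epsilon_0)u = 0,\quad (Q\otimes\epsilon_1)u = 1,\quad (Q\otimes\mu_+)u \le u_1\vee u_2,\quad (Q\otimes\mu_\times)u = u_1u_2,
\]
where $u_k = (Q\otimes\iota_k)u$. We call these \emph{open prime anti-ideals}, or just \emph{anti-ideals}. A representing object for $\qOPAI_R$ is the \emph{quantic spectrum}. A locale representing $\OPAI_R\colon Y \mapsto \qOPAI_R(\O Y)$ is the \emph{localic spectrum}.
\end{definition}

If the quantic spectrum exists, then its localic reflection is the frame of the localic spectrum.

From now on $R$ is \emph{overt}, so that ${!}\colon\Omega\to\O R$ has a left adjoint $\exists$. Then $(\O R\otimes\exists)\mu_\times$ is a join-preserving closure operator on $\O R$, called \emph{saturation}. Its fixed points form the frame $\Sats R$ of \emph{saturated opens}. We say $R$ is \emph{approximable} if $\Sats R$ is a dualisable suplattice. By \cite[Lemma 5.1]{Manuell}, this holds if and only if there are $r_i \in \O R$ and $W_i \in \hom(\O R,\Omega)$ with
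\begin{equation}\label{eq:dualbasis}
s = \bigvee\nolimits_i {!}W_i(s)\wedge r_i \qquad\text{for all } s \in \Sats R.
\end{equation}
The result we extend is \cite[Theorem 4.3]{Manuell}: \emph{the quantic spectrum of an overt approximable localic semiring is $\Idl(R)$.} Our proofs do not depend on it.

\section{Families of ideals}

For a frame $L$, put $\Fam(L) = \hom(\O R, L)$ and call its elements \emph{families over $L$}. Families over $\Omega$ are the overt weakly closed sublocales of $R$, and we think of a family over $\O X$ as such a sublocale varying over $X$. A family which is a frame homomorphism will be called a \emph{point}.

Writing $\nabla\colon L\otimes L\to L$ for the meet, we define
\[
(aW)(U) = a\wedge W(U),\qquad A+B = \nabla(A\otimes B)\mu_+,\qquad A\cdot B = \nabla(A\otimes B)\mu_\times
\]
for $a \in L$ and $W,A,B \in \Fam(L)$. Addition and multiplication are commutative and associative, and they preserve joins and scalars in each variable. Their units are $\zero = {!}\epsilon_0$ and $\one = {!}\epsilon_1$. On points they are the operations of $R$. Since $U \le {!}\exists U$, the largest family is $\top = {!}\exists$. We regard $\Fam(L)$ as a quantale under multiplication.

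\begin{lemma}\label{lem:lax}
Let $W,A,B$ be families over $L$.
\begin{enumerate}
\item If $h\colon L\to M$ is a join-preserving map of frames and $*$ is $+$ or $\cdot$, then $h\circ(A*B) \le (h\circ A)*(h\circ B)$. Equality holds if $h$ is a frame homomorphism.
\item We have $W\cdot(A+B) \le W\cdot A + W\cdot B$. Equality holds if $W$ is a point.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $h\nabla \le \nabla(h\otimes h)$, with equality for frame homomorphisms. This gives (i). The distributive law says that $(x,y,z)\mapsto x(y+z)$ is the restriction of $(x,x',y,z)\mapsto xy+x'z$ to the diagonal $x = x'$. So (ii) follows from the same observation applied to $h = W$.
\end{proof}

\begin{definition}
An \emph{ideal over $L$} is a family $I$ with $\zero\le I$, $I+I\le I$ and $I\cdot\top\le I$. Given an ideal $N$, we write $\Idl_L(R;N)$ for the set of ideals containing $N$. When $N$ is understood, $[W]$ denotes the least of these which contains $W$.
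\end{definition}

The family $\zero$ is an ideal, and we put $\Idl_L(R) = \Idl_L(R;\zero)$. For $L = \Omega$ this is the quantale $\Idl(R)$ of \cite{Manuell}, whose localic reflection is denoted by $\Rad(R)$.

\begin{lemma}\label{lem:quotient}
The map $W\mapsto[W]$ makes $\Idl_L(R;N)$ a two-sided quotient quantale of $\Fam(L)$. A suplattice homomorphism $\psi$ out of $\Fam(L)$ factors through it if and only if, for all $A$ and $B$,
\[
\psi(N) = 0,\qquad \psi(A\cdot\top)\le\psi(A),\qquad \psi(A+B)\le\psi(A)\vee\psi(B).
\]
\end{lemma}
\begin{proof}
The ideals containing $N$ are closed under meets. Let $I$ be one of them and let $C$ be the largest family with $W\cdot C\le I$. Then $N\le C$ and $C\cdot\top\le C$, while $C+C\le C$ by Lemma~\ref{lem:lax}(ii). So we have a quotient quantale, and it is two-sided as $[\one] = \top$. The three conditions say exactly that the right adjoint of $\psi$ takes values in $\Idl_L(R;N)$.
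\end{proof}

We make $\Idl_L(R;N)$ an $L$-algebra by $a\mapsto[a\one]$. If $\phi\colon L\to M$ is an $L$-frame, we write $W_M = \phi\circ W$ for the \emph{base change} of $W$. Base change preserves joins, both operations, $\zero$, $\one$ and $\top$, and hence sends ideals to ideals. By Lemma~\ref{lem:quotient} it induces a homomorphism of $M$-algebras
\[
\theta_M\colon \Idl_L(R;N)\otimes_L M \to \Idl_M(R;N_M),\qquad [W]\otimes m\mapsto[mW_M].
\]

Families can be paired with anti-ideals. For an $L$-algebra $f\colon L\to Q$ and an element $u = \bigvee_i q_i\otimes U_i$ of $Q\otimes\O R$, put
\[
\langle u,W\rangle = \langle u,W\rangle_f = \bigvee\nolimits_i q_i\, f(W(U_i)).
\]
This is $L$-linear in $W$, natural in $Q$, and unaffected by base change of $W$.

\begin{lemma}\label{lem:pairing}
If $u\in\qOPAI_R(Q)$, then $\langle u,-\rangle$ induces an $L$-algebra homomorphism $\Idl_L(R)\to Q$. It factors through $\Idl_L(R;N)$ if and only if $\langle u,N\rangle = 0$.
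\end{lemma}
\begin{proof}
The first two axioms for $u$ give $\langle u,\zero\rangle = 0$ and $\langle u,\one\rangle = 1$. Applying the suplattice homomorphism $q\otimes U\otimes U'\mapsto q\,f(A(U))f(B(U'))$ to the other two gives
\[
\langle u,A+B\rangle\le\langle u,A\rangle\vee\langle u,B\rangle \quad\text{and}\quad \langle u,A\cdot B\rangle = \langle u,A\rangle\langle u,B\rangle.
\]
As $Q$ is two-sided, Lemma~\ref{lem:quotient} now applies.
\end{proof}

For $L = \Omega$ we denote this homomorphism by $\hat u\colon\Idl(R)\to Q$.

\section{Approximable ideals}

Fix an ideal $N$ over $L$. Put $L' = L\otimes\O R$ and let $x\colon\O R\to L'$ be the coproduct injection, which we view as the generic point of $R$. The least ideal containing $x$ and $N_{L'}$ is
\[
\Sigma_N = x\cdot\top+N_{L'}.
\]
Indeed, this family contains both of them and lies in every ideal which does. It is an ideal by Lemma~\ref{lem:lax}(ii), whose equality case gives $x\cdot\top+x\cdot\top = x\cdot(\top+\top)$.

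We call a family over an $L$-frame $M$ \emph{elementary} if it has the form $mW_M$ with $m\in M$ and $W\in\Fam(L)$. Sums and products of elementary families are elementary.

\begin{definition}
Let $\Gamma_N$ be the join of the elementary families over $L'$ which lie below $\Sigma_N$. We say $N$ is \emph{approximable} if $x\le\Gamma_N$.
\end{definition}

\begin{lemma}\label{lem:gamma}
\leavevmode
\begin{enumerate}
\item $\Gamma_N$ is an ideal containing $N_{L'}$. Hence $N$ is approximable if and only if $\Gamma_N = \Sigma_N$.
\item The ideal $\zero$ over $\Omega$ is approximable if and only if $R$ is approximable.
\item If $N$ is approximable and $M$ is an $L$-frame, then every ideal $N'\ge N_M$ over $M$ is approximable.
\end{enumerate}
\end{lemma}
\begin{proof}
The families $N_{L'}$ and $\top$ are elementary and $\Sigma_N$ is an ideal. Since the operations preserve joins in each variable, (i) follows.

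In (ii), $\Sigma_\zero\colon\O R\to\O R$ is saturation. Writing it as a join of elementary families $r_i(W_i)_{\O R}$ gives \eqref{eq:dualbasis}. Conversely, \eqref{eq:dualbasis} exhibits $\Sigma_\zero$ as the join of the elementary families $r_i(W_i\circ\Sigma_\zero)_{\O R}$.

For (iii), base change along $L\otimes\O R\to M\otimes\O R$ preserves the generic point and elementary families, and it sends $\Sigma_N$ below $\Sigma_{N'}$.
\end{proof}

The next theorem shows that approximability is exactly what is needed for ideals to classify anti-ideals. For $N = \zero$, the implication from (i) to (iii) amounts to Manuell's theorem read in a topos of sheaves. We argue differently, by showing that every family is equivalent to a join of elementary ones.

\begin{theorem}\label{thm:relative}
Let $N$ be an ideal over $L$ and write $T_M = \Idl_M(R;N_M)$ for each $L$-frame $M$. The following are equivalent.
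\begin{enumerate}
\item $N$ is approximable.
\item $\theta_M\colon T_L\otimes_L M\to T_M$ is an isomorphism for every $L$-frame $M$.
\item For every $L$-frame $M$ and $M$-algebra $Q$, the map $u\mapsto\langle u,-\rangle$ is a bijection
\[
\{u\in\qOPAI_R(Q)\mid\langle u,N\rangle = 0\}\to\Hom_M(T_M,Q).
\]
\end{enumerate}
If these hold and $\Gamma_N = \bigvee_i s_i(W_i)_{L'}$, then the identity of $T_L$ corresponds to
\[
\upsilon = \bigvee\nolimits_i[W_i]\otimes s_i\in T_L\otimes_L L'\cong T_L\otimes\O R.
\]
\end{theorem}
\begin{proof}
We begin with (i)$\Rightarrow$(ii). Let $\phi\colon L\to M$ be an $L$-frame. A family $A$ over $M$ extends to an $L$-linear map $\tilde A\colon L'\to M$ with $\tilde A(a\otimes U) = \phi(a)\wedge A(U)$. We have $\tilde A\circ x = A$ and $\tilde A\circ(sW_{L'}) = \tilde A(s)W_M$. So Lemma~\ref{lem:lax}(i) gives $\tilde A\circ\Sigma_N\le A\cdot\top+N_M\le[A]$. Composing $x\le\Gamma_N\le\Sigma_N$ with $\tilde A$, we obtain
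\begin{equation}\label{eq:flat}
A\le A^\flat\le[A],\qquad\text{where } A^\flat = \bigvee\nolimits_i\tilde A(s_i)(W_i)_M.
\end{equation}

Define a suplattice homomorphism $\psi_M\colon\Fam(M)\to T_L\otimes_L M$ by
\[
\psi_M(A) = \bigvee\nolimits_i[W_i]\otimes\tilde A(s_i).
\]
By \eqref{eq:flat}, $\theta_M\psi_M(A) = [A^\flat] = [A]$. On an elementary family we find
\begin{equation}\label{eq:elementary}
\psi_M(mW_M) = \bigvee\nolimits_i[\tilde W(s_i)W_i]\otimes m = [W^\flat]\otimes m = [W]\otimes m,
\end{equation}
using \eqref{eq:flat} over $L$.

We check the conditions of Lemma~\ref{lem:quotient} for $\psi_M$. First, $\psi_M(N_M) = [N]\otimes1 = 0$. Next, \eqref{eq:flat} and \eqref{eq:elementary} give
\begin{align*}
\psi_M(A\cdot\top)&\le\psi_M(A^\flat\cdot\top) = \bigvee\nolimits_i[W_i\cdot\top]\otimes\tilde A(s_i) = \psi_M(A),\\
\psi_M(A+B)&\le\psi_M(A^\flat+B^\flat) = \bigvee\nolimits_{i,k}[W_i+W_k]\otimes\bigl(\tilde A(s_i)\wedge\tilde B(s_k)\bigr).
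\end{align*}
The last join is at most $\psi_M(A)\vee\psi_M(B)$, since $[W_i+W_k]\le[W_i]\vee[W_k]$. Thus $\psi_M$ factors through $T_M$. By \eqref{eq:elementary} and the equation $\theta_M\psi_M(A) = [A]$, the resulting map is inverse to $\theta_M$. In particular, $\psi_M$ is a quantale homomorphism.

Now we prove (i)$\Rightarrow$(iii). By Lemma~\ref{lem:gamma}(iii) it suffices to treat $M = L$. Note that $\psi_M(A) = (T_L\otimes_L\tilde A)(\upsilon)$ for every $L$-frame $M$. Over $L$ this reads $\langle\upsilon,W\rangle = [W]$. Taking $W$ to be $\zero$, $\one$ and $N$ shows that $\upsilon$ satisfies the first two axioms for an anti-ideal and that $\langle\upsilon,N\rangle = 0$.

Over $L\otimes\O R\otimes\O R$ there are two generic points $y$ and $z$. The map $\psi$ sends $y$, $z$, $y+z$ and $y\cdot z$ to $\upsilon_1$, $\upsilon_2$, $(T_L\otimes\mu_+)\upsilon$ and $(T_L\otimes\mu_\times)\upsilon$ respectively. As $\psi$ is subadditive and multiplicative, the other two axioms hold. By naturality, each $L$-algebra map $g\colon T_L\to Q$ is the pairing with the anti-ideal $(g\otimes\O R)\upsilon$. This proves surjectivity.

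For injectivity, let $u$ be an anti-ideal over $Q$ with $\langle u,N\rangle = 0$, and let $u'$ be its image over the $L'$-algebra $Q\otimes\O R\cong Q\otimes_L L'$. Directly from the definition, $\langle u',x\rangle = u$ and $\langle u',sW_{L'}\rangle = \langle u,W\rangle\otimes s$. Since $[x] = \Gamma_N$, Lemma~\ref{lem:pairing} gives
\[
u = \langle u',x\rangle = \langle u',\Gamma_N\rangle = \bigvee\nolimits_i\langle u,W_i\rangle\otimes s_i.
\]
Hence $u$ is determined by $\langle u,-\rangle$.

Suppose (iii) holds. For an $M$-algebra $Q$, both $\Hom_M(T_M,Q)$ and $\Hom_M(T_L\otimes_L M,Q)\cong\Hom_L(T_L,Q)$ are identified with the same set of anti-ideals. The resulting bijection is precomposition with $\theta_M$, so (ii) follows from the Yoneda lemma.

Finally, suppose (ii) holds. Since $\theta_{L'}$ is surjective, $\Sigma_N = [C]$ for some join $C$ of elementary families. Then $C\le\Gamma_N$, and so $\Sigma_N\le\Gamma_N$ by Lemma~\ref{lem:gamma}(i). This is (i).
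\end{proof}

It follows that the hypothesis of Manuell's theorem cannot be relaxed without changing its conclusion.

\begin{corollary}\label{cor:converse}
An overt localic semiring $R$ is approximable if and only if, for every frame $M$, the pairing makes $\Idl_M(R)$ represent $\qOPAI_R$ on $M$-algebras. If $R$ is spatial, it is enough to know this for $M = \Omega$.
\end{corollary}
\begin{proof}
The first claim is the case $L = \Omega$, $N = \zero$ of the theorem.

For the second, take $\upsilon = \bigvee_k I_k\otimes U_k$ in $\Idl(R)\otimes\O R$ with $\hat\upsilon = \id$. For each point $p\colon\O R\to\Omega$, the ideal $p\circ\Sigma_\zero = [p] = \hat\upsilon[p]$ is then generated by the families $p(U_k)I_k$. By spatiality, $U_k(I_k)_{\O R}\le\Sigma_\zero$ for all $k$. So $p\circ\Gamma_\zero$ is an ideal containing each $p(U_k)I_k$, and it therefore contains $p = p\circ x$. Using spatiality again, $x\le\Gamma_\zero$.
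\end{proof}

\section{Semiring spectra}

Theorem~\ref{thm:relative} only classifies anti-ideals which come with a map from $L$ and vanish on $N$. We now choose $L$ and $N$ so that every anti-ideal does so in a canonical way.

To treat both spectra together, let $\Cvar$ be $\Quant$ or $\Frm$ and let $\lambda\colon\Quant\to\Cvar$ be the reflector. Thus $\lambda\Idl(R)$ is $\Idl(R)$ or $\Rad(R)$.

\begin{definition}
A \emph{base} is a frame $L$ with a quantale homomorphism $j\colon L\to\lambda\Idl(R)$. It gives two homomorphisms $\alpha,\beta\colon L\to\lambda\Idl_L(R)$, where $\alpha$ is the structure map and $\beta$ is $j$ followed by base change. We write $S_j$ for their coequaliser, call its elements \emph{local ideals}, and write $N_j$ for the least local ideal.
\end{definition}

Explicitly, an ideal $I$ over $L$ is local when
\[
aW\le I\iff j(a)_L\cdot W\le I\qquad\text{for all } a\in L \text{ and } W\in\Fam(L),
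\]
and, in the case $\Cvar = \Frm$, it is also radical. The ideal $N_j$ is the largest family sent to $0$ in $S_j$.

\begin{definition}
We say $R$ is \emph{locally approximable} if $N_j$ is approximable for some base $j\colon L\to\Idl(R)$. We say $R$ is \emph{radically approximable} if $N_j$ is approximable for some base $j\colon L\to\Rad(R)$.
\end{definition}

There is always a best base. For $\Cvar = \Quant$ it is the inclusion of the idempotent ideals, which form a frame, and for $\Cvar = \Frm$ it is the identity of $\Rad(R)$. Indeed, any base $j$ factors through this one, say $j = j_0\phi$. Base change along $\phi$ induces a map $S_j\to S_{j_0}$ and so sends $N_j$ below $N_{j_0}$. By Lemma~\ref{lem:gamma}(iii), if $N_j$ is approximable then so is $N_{j_0}$. In computations a smaller base is often more convenient.

Here is the main theorem.

\begin{theorem}\label{thm:main}
Let $R$ be an overt localic semiring.
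\begin{enumerate}
\item If $R$ is locally approximable, with base $j$, then its quantic spectrum exists and is the quantale $S_j$ of local ideals.
\item If $R$ is radically approximable, with base $j$, then its localic spectrum exists and its frame of opens is $S_j$.
\end{enumerate}
In each case the universal anti-ideal $\upsilon$ is the image of the one in Theorem~\ref{thm:relative} for $N = N_j$, and $\hat\upsilon$ sends an ideal $I$ to the least local ideal containing $I_L$.
\end{theorem}
\begin{proof}
Let $Q$ be an object of $\Cvar$. Given $f\colon L\to Q$ and $u\in\qOPAI_R(Q)$, Lemma~\ref{lem:pairing} provides a homomorphism $g = \langle u,-\rangle_f\colon\lambda\Idl_L(R)\to Q$. It satisfies $g\alpha = f$ and $g\beta = \hat u j$. Hence $g$ factors through $S_j$ if and only if $f = \hat u j$, and in that case $\langle u,N_j\rangle_f = 0$.

By Theorem~\ref{thm:relative}, $(f,u)\mapsto g$ is a bijection from the pairs with $\langle u,N_j\rangle_f = 0$ to the homomorphisms $\lambda\Idl_L(R)\to Q$ which send $N_j$ to $0$. It therefore restricts to a bijection from the pairs with $f = \hat u j$ to $\Hom(S_j,Q)$. But such a pair is the same thing as an element $u\in\qOPAI_R(Q)$.

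The bijection is natural in $Q$. The identity of $S_j$ corresponds to the stated element $\upsilon$, and $\hat\upsilon(I) = \langle\upsilon,I_L\rangle$ is the class of $I_L$.
\end{proof}

For the base $\Omega\to\Idl(R)$ we have $S_j = \Idl(R)$ and $N_j = \zero$, and we recover Manuell's theorem. Moreover, composing a base with $\Idl(R)\to\Rad(R)$ replaces $S_j$ by its localic reflection and can only enlarge $N_j$. Thus
\[
\text{approximable}\implies\text{locally approximable}\implies\text{radically approximable}.
\]
We will see that neither implication reverses. For this it is useful to note that if $R$ is approximable, then $\hat\upsilon\colon\Idl(R)\to S_j$ in (i) is an isomorphism, by uniqueness of representing objects.

Local ideals have a simpler description when $L$ is \emph{regular}, that is, when each $a\in L$ is the join of those $c$ for which some $b$ satisfies $c\wedge b = 0$ and $b\vee a = 1$.

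\begin{proposition}\label{prop:regular}
Let $j\colon L\to\Idl(R)$ be a base with $L$ regular. Then $N_j$ is the ideal generated by the families $b\,j(a)_L$ with $a\wedge b = 0$, and $S_j = \Idl_L(R;N_j)$.
\end{proposition}
\begin{proof}
A homomorphism $g\colon\Idl_L(R)\to Q$ kills these families if and only if $g\beta(a)\,g\alpha(b) = 0$ whenever $a\wedge b = 0$. We must show that this is equivalent to $g\alpha = g\beta$. One direction is clear. For the other, if $c\wedge b = 0$ and $b\vee a = 1$, then
\[
g\beta(c) = g\beta(c)\bigl(g\alpha(b)\vee g\alpha(a)\bigr)\le g\alpha(a).
\]
Regularity gives $g\beta\le g\alpha$, and the reverse inequality is symmetric.
\end{proof}

So over a regular base, Theorem~\ref{thm:relative} shows that the hypothesis of Theorem~\ref{thm:main}(i) is also necessary for its conclusion to persist under every change of base.

\section{Special cases}

We now work classically. Frames of Polish spaces are countably presented, and countably presented locales are spatial \cite{Heckmann}. Hence finite products of Polish spaces agree with their localic products, and a Polish ring $R$ is an overt localic ring. Its quantale $\Idl(R)$ consists of the closed ideals.

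If $X$ is Polish, a family $W$ over $\O X$ is an assignment of closed sets $W_p\subseteq R$ to the points $p\in X$ which is \emph{lower semicontinuous}: the set $W(U) = \{p\mid W_p\cap U\ne\emptyset\}$ is open for every open $U$. Joins, sums and products are computed pointwise, followed by closure. In particular, $W$ is an ideal if and only if each $W_p$ is.

\begin{lemma}\label{lem:pointwise}
Let $N$ be an ideal over $\O X$. Suppose that for each $(p,f)\in X\times R$ there are a family $W$ with $f\in W_p$ and an open neighbourhood $s$ of $(p,f)$ such that $W_q\subseteq\overline{gR+N_q}$ for all $(q,g)\in s$. Then $N$ is approximable.
\end{lemma}
\begin{proof}
The fibre of $\Sigma_N$ at $(q,g)$ is $\overline{gR+N_q}$. So the elementary family given by $s$ and $W$ lies below $\Sigma_N$, and the fibre of $\Gamma_N$ at $(p,f)$ contains $f$.
\end{proof}

\subsection{Regular function algebras}

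Let $X$ be compact and metrisable. By a \emph{regular function algebra} on $X$ we mean a unital algebra $R$ of real- or complex-valued functions on $X$ with the following properties. It is a Polish topological algebra, evaluation is continuous on $X\times R$, and for each compact set $K$ inside an open set $a$, some $h\in R$ equals $1$ on $K$ and has support in $a$.

Let $j(a)$ be the closure of the ideal of functions with support in $a$. Then $j\colon\O X\to\Idl(R)$ is a base. Clearly $j(X) = R$. Products are preserved because each $f$ with support in $a\cap b$ can be written as $fh$ with $h\in j(a\cap b)$. For joins, suppose the support of $f$ lies in $\bigcup_i a_i$. Cover it by finitely many compact sets, each inside some $a_i$, and take corresponding functions $h_l$. Then $f = f\bigl(1-\prod_l(1-h_l)\bigr)$ lies in $\sum_i j(a_i)$.

Write $J_p$ for the closure of the ideal of functions vanishing near $p$, and $\m_p$ for the ideal of functions vanishing at $p$. Proposition~\ref{prop:regular} gives
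\begin{equation}\label{eq:J}
N_j = (J_p)_{p\in X}\qquad\text{and}\qquad S_j = \Idl_{\O X}(R;J).
\end{equation}

\begin{proposition}\label{prop:function}
Let $R$ be a regular function algebra on $X$.
\begin{enumerate}
\item If $\m_p = J_p$ for all $p$, then $R$ is locally approximable and its quantic spectrum is $\O X$.
\item If there is an $n$ with $\m_p^n\subseteq J_p$ for all $p$, then $R$ is radically approximable and its localic spectrum is $X$.
\end{enumerate}
\end{proposition}
\begin{proof}
The assignment $p\mapsto\m_p$ is lower semicontinuous, since $f-f(q)\in\m_q$ depends continuously on $q$. It is approximable by Lemma~\ref{lem:pointwise}. If $f(p) = 0$ we take $W = \m$ and $s = X\times R$, and otherwise we take $W = \top$ and $s = \{(q,g)\mid g(q)\ne0\}$.

An ideal $I\ge\m$ has each fibre $I_p$ equal to $\m_p$ or $R$. The set of $p$ with $I_p = R$ is open, because $g(q)\ne0$ for all $(q,g)$ near $(p,1)$. Every open set $a$ arises in this way, from $\m\vee a\top$. Thus the structure map $\O X\to\Idl_{\O X}(R;\m)$ is an isomorphism.

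Now (i) follows from \eqref{eq:J} and Theorem~\ref{thm:main}(i). In (ii), $\m$ is a nilpotent element of $S_j$. So the localic reflection of $S_j$ is $\Idl_{\O X}(R;\m)$, with least element $\m$, and Theorem~\ref{thm:main}(ii) applies.
\end{proof}

\begin{example}
The Wiener algebra $R$ of absolutely convergent Fourier series is a regular function algebra on $\T$ with $\m_p = J_p$ for all $p$ \cite[Section 2.6]{Rudin}. So it is locally approximable, with quantic spectrum $\O\T$.

The map $\hat\upsilon\colon\Idl(R)\to\O\T$ sends a closed ideal to the complement of its zero set. By Malliavin's theorem there are distinct closed ideals with the same zero set \cite[Section 7.6]{Rudin}. Hence $R$ is not approximable. The failure of spectral synthesis is visible in $\Idl(R)$, but not in the spectrum.
\end{example}

\subsection{Differentiable functions}

Let $X$ be a closed connected smooth manifold of positive dimension and let $0\le k\le\infty$. The real algebra $C^k(X)$, with its usual topology, is a regular function algebra. Multiplying by rescaled cut-off functions shows that $J_p$ consists of the functions whose $k$-jet at $p$ vanishes (see \cite{Whitney}).

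On the circle, let $\ord_p f$ be the least integer $r\le k$ with $f^{(r)}(p)\ne0$, or $k+1$ if there is none. Here $\infty+1 = \infty$, and $\{0,\dots,k+1\}$ means $\mathbb{N}\cup\{\infty\}$ when $k = \infty$.

\begin{proposition}\label{prop:circle}
The ring $R = C^k(\T)$ is locally approximable. Its quantic spectrum is the quantale of upper semicontinuous functions $r\colon\T\to\{0,\dots,k+1\}$, with the reverse of the pointwise order and with product $\min(r+r',k+1)$. For $k\ge1$ it is not approximable.
\end{proposition}
\begin{proof}
Taylor expansion identifies $R/J_p$ with $\R[t]/(t^{k+1})$, or with $\R[[t]]$ by Borel's lemma. So the ideals containing $J_p$ are the closed ideals $D^i_p = \{f\mid\ord_p f\ge i\}$, and $gR+J_p = D_p^{\ord_p g}$. Rotating functions shows that each $D^i$ is lower semicontinuous. The set $s_i = \{(q,g)\mid\ord_q g\le i\}$ is open. Given $(p,f)$, we put $i = \ord_p f$ and apply Lemma~\ref{lem:pointwise} with $W = D^i$ and $s = s_i$. Thus $J$ is approximable.

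By \eqref{eq:J}, the spectrum consists of the lower semicontinuous assignments of the form $p\mapsto D_p^{r(p)}$. Take one of these, an integer $i\le k$ and a point with $r(p)\le i$. Choose $f$ with $\ord_p f = r(p)$ and a neighbourhood $a\times U\subseteq s_i$ of $(p,f)$. For $q$ near $p$ the ideal $D_q^{r(q)}$ meets $U$, which forces $r(q)\le i$. So each set $\{r\le i\}$ is open, that is, $r$ is upper semicontinuous. Conversely, if these sets are open, then the assignment is the family $J\vee\bigvee_i\{r\le i\}D^i$. The order and product are read off from $R/J_p$.

Finally, $\hat\upsilon$ sends a closed ideal $I$ to $p\mapsto\min_{f\in I}\ord_p f$. If this is positive everywhere, then $I = 0$ and the function is constantly $k+1$. So for $k\ge1$ the constant function $1$ is not in the image of $\hat\upsilon$.
\end{proof}

For $k = \infty$, comparing $r$ with $\lceil r/2\rceil$ shows that the radical elements are the functions with values in $\{0,1,\infty\}$. These correspond to pairs of opens $\{r = 0\}\subseteq\{r\le1\}$. Hence the localic spectrum of $C^\infty(\T)$ is $\T\times\Srpnsk$, the extra points being the prime ideals $J_p$ of flat functions.

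In higher dimensions there is an obstruction.

\begin{proposition}\label{prop:nonexistence}
Let $A = \R\oplus\R^2$ be the ring in which $\R^2$ is an ideal of square zero. If a Polish ring $R$ admits a continuous homomorphism to $A$ with a continuous section, then $R$ has no quantic spectrum.
\end{proposition}
\begin{proof}
Representable functors preserve monomorphisms. The hypothesis gives a natural injection $\qOPAI_A\to\qOPAI_R$, so it suffices to find an injective homomorphism of two-sided quantales on which $\qOPAI_A$ is not injective.

For a suplattice $K$, form a two-sided quantale $K^+$ by adjoining a new top element as the unit and setting $ab = 0$ for $a,b\in K$. This is functorial in suplattice homomorphisms. If $K$ is a topology, then so is the lattice $K^+$. In that case, as $A$ is locally compact, the lattice $K^+\otimes\O(A^n)$ is the topology of a product space \cite{Isbell}. Its elements can therefore be compared through their values in $K^+$ at the points of $A^n$.

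Write elements of $A$ as $(c,v)$ with $v = (v_1,v_2)$, and define $u,u'\in(\O\R)^+\otimes\O A$ by
\begin{align*}
u &= \bigl(1\otimes\{c\ne0\}\bigr)\vee\{(\ell,c,v)\in\R\times A\mid v_2\ne\ell v_1\},\\
u' &= \bigl(1\otimes\{c\ne0\}\bigr)\vee\{(\ell,c,v)\in\R\times A\mid v\ne0\}.
\end{align*}
Both take the value $1$ on units. On $\R^2$ they take values in $\O\R$, vanish at $0$, are subadditive and are invariant under nonzero scalars. It follows that the anti-ideal axioms hold at every point, so $u$ and $u'$ are anti-ideals.

Let $B$ be the frame of regular opens of $\R$. Push $u$ and $u'$ forward along $\neg\neg\colon\O\R\to B$ to obtain $w,w'\in\qOPAI_A(B^+)$. These have the same value at every point of $A$, since the complement of a point of $\R$ is dense. Now $b\mapsto\{b'\mid b\not\le b'\}$ is an injective suplattice homomorphism $B\to\mathcal{P}(B)$, and $\mathcal{P}(B)$ is a topology. Hence $w$ and $w'$ become equal under the injection $B^+\to\mathcal{P}(B)^+$.

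However, $w\ne w'$. Let $\pi\colon B^+\to B$ send the new top to the old one and fix $B$, and put $\kappa(\ell) = (0,(1,\ell))$. The suplattice homomorphism $B^+\otimes\O A\to B$ given by $b\otimes U\mapsto\pi(b)\wedge\neg\neg\kappa^{-1}(U)$ sends $w'$ to $1$. It sends $w$ to $0$, because $u$ contains no point of the form $(\ell,\kappa(\ell))$.
\end{proof}

\begin{corollary}
The following are equivalent:
\begin{enumerate}
\item $C^k(X)$ has a quantic spectrum,
\item $C^k(X)$ is locally approximable,
\item $k = 0$ or $\dim X = 1$.
\end{enumerate}
For finite $k$ and in every dimension, $C^k(X)$ is radically approximable and its localic spectrum is $X$.
\end{corollary}
\begin{proof}
Propositions~\ref{prop:function}(i) and~\ref{prop:circle} show that (iii) implies (ii), and Theorem~\ref{thm:main} shows that (ii) implies (i). If (iii) fails, we apply Proposition~\ref{prop:nonexistence} to the map $f\mapsto(f(p),(\partial_1f(p),\partial_2f(p)))$ in a chart around some $p$. This map has a linear section. The last claim follows from Proposition~\ref{prop:function}(ii), as $\m_p^{k+1}\subseteq J_p$.
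\end{proof}

\subsection{Unusual examples}

By \cite[Theorem 4.5]{Manuell}, the localic spectrum exists whenever $R$ is overt and $\Sats R$ is locally compact. It is asked there whether its frame must then be $\Rad(R)$. The answer is no, even for compact Noetherian rings.

\begin{proposition}
Let $R = \mathbb{F}_2[[s,t]]$ with its adic topology. Then $\Sats R$ is locally compact, but the frame of the localic spectrum $E$ is not isomorphic to $\Rad(R)$.
\end{proposition}
\begin{proof}
The lattice $\O R$ is continuous, and hence so is its suplattice retract $\Sats R$. Since $R$ is Noetherian, $\Rad(R)$ satisfies the ascending chain condition. We show that $\O E$ does not.

Let $\upsilon$ be the universal anti-ideal. Put $V_n = t+(s,t)^n$ for $n\ge1$, and let $e_n$ be the largest open of $E$ with $e_n\otimes V_n\le\upsilon$. These form an ascending chain. The anti-ideal $u_n = \{f\mid f(s,s^n)\ne0\}$ determines a point of $E$. This point lies in some $e_m$, since $t\in u_n$ and the $V_m$ form a neighbourhood base at $t$. It does not lie in $e_n$, since $t-s^n\in V_n\setminus u_n$. So the chain does not stabilise.
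\end{proof}

Our last example is the double powerlocale $\PP X$ of a locale $X$. Its frame $P$ is free on the dcpo $\O X$, with generators $\boxtimes a$ for $a\in\O X$. It is a localic distributive lattice, with
\[
\epsilon_0({\boxtimes a}) = 0,\quad \epsilon_1({\boxtimes a}) = 1,\quad \mu_+({\boxtimes a}) = \iota_1({\boxtimes a})\vee\iota_2({\boxtimes a}),\quad \mu_\times({\boxtimes a}) = {\boxtimes a}\otimes{\boxtimes a}.
\]
Let $\eta\colon X\to\PP X$ be given by $\eta^*({\boxtimes a}) = a$. The following proves \cite[Conjecture 5.10]{Manuell}. The argument is constructive and needs no overtness. It uses the decomposition of $\PP$ into lower and upper powerlocales \cite{JohnstoneVickers}, and is in the spirit of the description of powerlocales as free semilattices \cite{Schalk}.

\begin{theorem}\label{thm:powerlocale}
Restriction along $Y\times\eta$ is a bijection $\OPAI_{\PP X}(Y)\to\O(Y\times X)$, natural in $Y$. Consequently $\PP X$ has a localic spectrum if and only if $X$ is locally compact.
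\end{theorem}
\begin{proof}
Let $\square\colon\O X\to D$ be the free suplattice on the dcpo $\O X$. A map out of $\O X\times\O X$ into a suplattice which preserves directed joins in each variable extends uniquely to a suplattice homomorphism out of $D\otimes D$. Extending $(a,a')\mapsto\square(a\wedge a')$ gives a two-sided idempotent multiplication, so $D$ is a frame. Composing adjunctions, $P$ is the free frame on the suplattice $D$, with unit $\lozenge\colon D\to P$, and ${\boxtimes} = \lozenge\square$.

For $n\ge0$ define a frame homomorphism $\sigma_n\colon P\to D^{\otimes n}$ and a suplattice homomorphism $\tau_n\colon D^{\otimes n}\to P$ by
\[
\sigma_n(\lozenge d) = \bigvee\nolimits_k\iota_k(d),\qquad \tau_n(d_1\otimes\dots\otimes d_n) = \bigwedge\nolimits_k\lozenge d_k.
\]
If $m = \lozenge d_1\wedge\dots\wedge\lozenge d_l$, then
\[
\tau_n\sigma_n(m) = \bigvee_{\phi}\bigwedge_{k}\lozenge\Bigl(\bigwedge_{\phi(i) = k}d_i\Bigr)\le m,
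\]
where $\phi$ runs over the functions $\{1,\dots,l\}\to\{1,\dots,n\}$. Equality holds for $n = l$. Such meets generate $P$ under joins, so $\bigvee_n\tau_n\sigma_n = \id_P$. Thus an element of $\O Y\otimes P$ is determined by its images under the maps $\O Y\otimes\sigma_n$.

Let $u\in\OPAI_{\PP X}(Y)$ and put $d = (\O Y\otimes\sigma_1)u$. Checking on generators shows that $\iota_1,\iota_2\le\mu_+$, that $\sigma_0 = \epsilon_0$, and that $\sigma_{n+1} = (\sigma_n\otimes\sigma_1)\mu_+$. Hence $(\O Y\otimes\mu_+)u = u_1\vee u_2$, and by induction
\[
(\O Y\otimes\sigma_n)u = \bigvee\nolimits_k(\O Y\otimes\iota_k)d.
\]
The element $(\O Y\otimes\lozenge)d$ has the same images and so equals $u$. Therefore
\begin{equation}\label{eq:C}
u = \bigvee_{(b,a)\in C}b\otimes{\boxtimes a},\qquad\text{where } C = \{(b,a)\mid b\otimes{\boxtimes a}\le u\}.
\end{equation}

The set $C$ is a downset, closed under joins in $b$ and directed joins in $a$. We show that it is closed under finite joins in $a$. Applying $\O Y\otimes\epsilon_1$ to \eqref{eq:C} gives $\bigvee_{(b,a)\in C}b = 1$, whence $(1,0)\in C$. Next, extend $(a,a')\mapsto{\boxtimes}(a\vee a')$ to $D\otimes D$ and precompose with $\sigma_1\otimes\sigma_1$. This yields a suplattice homomorphism $\nu\colon P\otimes P\to P$ with $\nu({\boxtimes a}\otimes{\boxtimes a'}) = {\boxtimes}(a\vee a')$. By \eqref{eq:C} we have $(\O Y\otimes\nu\mu_\times)u = u$. If $(b,a)$ and $(b,a')$ lie in $C$, then
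\[
b\otimes{\boxtimes a}\otimes{\boxtimes a'}\le u_1\wedge u_2 = (\O Y\otimes\mu_\times)u,
\]
and applying $\O Y\otimes\nu$ shows that $(b,a\vee a')\in C$.

So $C$ is the downset corresponding to the element $w = \bigvee_{(b,a)\in C}b\otimes a$ of $\O Y\otimes\O X$. By \eqref{eq:C}, this element is $(\O Y\otimes\eta^*)u$, and
\begin{equation}\label{eq:inverse}
u = \bigvee_{b\otimes a\le w}b\otimes{\boxtimes a}.
\end{equation}
This proves injectivity.

Conversely, given any $w$, formula \eqref{eq:inverse} defines an element $u$ which restricts to $w$. The axioms for $\epsilon_0$ and $\mu_+$ are immediate, as is $(\O Y\otimes\mu_\times)u\le u_1\wedge u_2$. The axiom for $\epsilon_1$ holds because $1\otimes0\le w$. The remaining inequality holds because $b\otimes a\le w$ and $b'\otimes a'\le w$ imply $(b\wedge b')\otimes(a\vee a')\le w$. So $u$ is an anti-ideal.

Restriction is clearly natural in $Y$. Finally, $Y\mapsto\O(Y\times X)$ is representable exactly when the exponential $\Srpnsk^X$ exists, and this happens exactly when $X$ is locally compact \cite{Hyland}.
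\end{proof}

\end{document}
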